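\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\def\B{\mathscr B}
\def\Z{\mathsf Z}
\def\ze{\mathsf e}
\def\bj{\mathbf j}
\def\bl{\mathbf l}
\def\bm{\mathbf m}
\def\by{\mathbf y}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}

\begin{document}
\baselineskip15pt
\title{Rouquier blocks of quantized walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce Rouquier blocks for quantized walled Brauer algebras at an $e$-th root of unity and for walled Brauer algebras in positive characteristic. Almost all blocks of bounded $e$-weight are of this kind. When the characteristic is zero or exceeds the weights, we prove that such a block is Morita equivalent to a walled Brauer algebra over the zigzag algebra with $e-1$ integer loop parameters, and we determine its decomposition numbers. As applications, the analogue of James's conjecture fails in weight $(1,1)$ for every prime, and the analogue of Scopes's finiteness theorem fails over $\mathbb C$.
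\end{abstract}
\sloppy\maketitle

\section{Introduction}
The quantized walled Brauer algebra $\B_{r,t}(\rho,q)$ goes back to Kosuda and Murakami \cite{KM} and, with two independent parameters, to Leduc \cite{Le}. Rui and Song \cite{RS1,RS2} classified its simple modules and reduced its decomposition numbers to those of Hecke algebras unless $\rho^2=q^{2n}$ for an integer $n$. We study this remaining case. Let $e$ be the quantum characteristic of $q^2$.

A good deal is known when the Hecke algebras involved are semisimple. For the classical algebra in characteristic zero, the blocks, decomposition numbers and basic algebras were found in \cite{CDDM,CD,BS}. Tange \cite{Ta} found the decomposition numbers in characteristic $p$ for bipartitions whose hooks are all shorter than $p$. Si and Song \cite{SS} computed the Gram determinants of the cell modules of $\B_{r,t}(\rho,q)$ and determined the blocks for $e>\max\{r,t\}$. For smaller $e$, the decomposition numbers are multiplicities in tilting modules \cite{RS2}. Over $\mathbb C$ this gives a recursion through affine Kazhdan--Lusztig polynomials, but it does not give a closed formula or describe a block as an algebra.

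In this paper we obtain both for the generic blocks of every weight. A block has two $e$-weights $(w,w')$, one for each side of the wall. We single out a family of \emph{Rouquier blocks}, each carrying positive integers $m_1,\dots,m_{e-1}$. For fixed $e$ and bounded weights, the other blocks have density zero (Proposition~\ref{generic}). Suppose that the characteristic $p$ is zero or greater than $w$ and $w'$. Our main result, Theorem~\ref{morita}, says that a Rouquier block is Morita equivalent to an algebra of walled Brauer diagrams with at most $w+w'$ strands. The strands are labelled by the zigzag algebra, and a loop of colour $k$ has value $(-1)^km_k$. Theorem~\ref{dec} gives the decomposition numbers. For $p=0$ they are sums of products of Littlewood--Richardson coefficients. For $p>0$ the adjustment matrix is a tensor product of decomposition matrices of \emph{classical} walled Brauer algebras with loop values $m_k$.

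The model for these results is the theory of Rouquier blocks of Hecke algebras. Their structure is due to Chuang and Kessar \cite{CK}, Evseev \cite{Ev}, and Evseev and Kleshchev \cite{EK}, and their decomposition numbers to \cite{CT,LM,JLM}. See \cite{We} for other categorical actions of positive level. The parameters $m_k$ do not appear for Hecke algebras, and they change two basic facts. For Hecke algebras, the blocks of given $e$ and weight fall into finitely many Morita classes \cite{Sc,Jo}. Consequently James's conjecture \cite{Ja}, although false in general \cite{Wi}, fails for only finitely many primes once $e$ and the weight are fixed. For $\B_{r,t}(\rho,q)$, every prime is exceptional already in weight $(1,1)$ (Corollary~\ref{james}). Over $\mathbb C$, there are infinitely many Morita classes of blocks of weight $(2,1)$ with one and the same decomposition matrix (Theorem~\ref{infinite}).

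We use the categorical action of $\widehat{\mathfrak{sl}}_e$ on tilting modules, and we take the action of zigzag wreath products from \cite{KMu,EK}. This accounts for the strands on one side of the wall. The new problem is to let strands cross the wall and to evaluate loops, which is done in Lemma~\ref{curl} and Proposition~\ref{invert}. Diagram categories over the zigzag algebra were introduced, at level one, by Cautis and Licata \cite{CL}. Walled Brauer algebras with a new loop value also occur in \cite{SaS}, as truncations of level two quotients.

Our results have two limitations. The bound $g(e,w,w')$ in the definition of a Rouquier block is effective and independent of the field, but we do not compute it. Also, for $0<p\le\max\{w,w'\}$ we only identify an idempotent truncation of the block.

Section~2 defines Rouquier blocks. In Section~3 we study the functors that change the weight by one. The Morita equivalence is proved in Section~4, and Section~5 contains the decomposition numbers and the applications. The computation behind Lemma~\ref{curl} is postponed to the last section.

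\section{Mixed tensor space and Rouquier blocks}
Let $\kappa$ be an algebraically closed field of characteristic $p\ge0$, let $e\ge2$ and let $n\in\mathbb Z$. We treat two cases together.
\begin{itemize}
\item $q^2$ has order $e$ in $\kappa^\times$, $\rho^2=q^{2n}$, and $\B_{r,t}=\B_{r,t}(\rho,q)$ as in \cite[Definition~2.1]{SS}.
\item $q=1$, $e=p$, and $\B_{r,t}$ is the walled Brauer algebra with loop value $n$.
\end{itemize}
Choose $N\equiv n\pmod e$, large compared with the finitely many bipartitions under discussion. Changing the sign of the generator $E$ changes the sign of $\rho$, so we may assume $\rho=q^N$. Let $\mathbf U$ be Lusztig's quantum group of $\mathfrak{gl}_N$ over $\kappa$, or the hyperalgebra of $GL_N$ if $q=1$. Let $V$ be its natural module and $V^{r,t}=(V^*)^{\otimes t}\otimes V^{\otimes r}$.

We identify a bipartition $\lambda=(\lambda^{(1)},\lambda^{(2)})$ with the dominant weight
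\[(\lambda_1,\dots,\lambda_N)=(\lambda^{(1)}_1,\lambda^{(1)}_2,\dots,0,\dots,0,\dots,-\lambda^{(2)}_2,-\lambda^{(2)}_1).\]
Write $\Delta(\lambda)$ and $T(\lambda)$ for the Weyl module and the indecomposable tilting module. The dominant weights of $V^{r,t}$ form the set $\Lambda_{r,t}$ of bipartitions with $|\lambda^{(1)}|=r-f$ and $|\lambda^{(2)}|=t-f$ for some $f\ge0$. We write $C(\lambda)$ and $D(\lambda)$ for the cell module $C(f,\lambda')$ and the simple module $D^{f,\lambda'}$ of \cite{SS}, where the prime conjugates both partitions. A bipartition is \emph{$e$-regular} if both its partitions are.

\begin{Theorem}\label{sw}\cite{DDS1,DDS2,RS1,RS2,Ta} Suppose $N\ge r+t$.
\begin{enumerate}
\item $\End_{\mathbf U}(V^{r,t})\cong\B_{r,t}$, and $\End_{\B_{r,t}}(V^{r,t})$ is the image of $\mathbf U$.
\item $C(\lambda)\cong\Hom_{\mathbf U}(\Delta(\lambda),V^{r,t})$ for $\lambda\in\Lambda_{r,t}$.
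\item For $0\ne\mu\in\Lambda_{r,t}$, the module $T(\mu)$ is a summand of $V^{r,t}$ if and only if $\mu$ is $e$-regular. In that case $[C(\lambda):D(\mu)]=(T(\mu):\Delta(\lambda))$.
\end{enumerate}
\end{Theorem}

The \emph{abacus} of $\lambda$ has beads at the positions $\lambda_j-j$, $1\le j\le N$. Position $ex+i$, with $0\le i<e$, lies in row $x$ of runner $i$. We picture larger rows as higher. Let $S_i=S_i(\lambda)$ be the set of occupied rows of runner $i$. As $N$ is large, we can fix a row $x_0$ which, for all our bipartitions, lies in the middle of the long string of beads coming from zero entries. Put
\[a_i=|S_i\cap[x_0,\infty)|,\qquad b_i=|S_i\cap(-\infty,x_0)|,\qquad N_i=a_i+b_i.\]
Sliding all beads towards row $x_0$ gives the abacus of the pair $\xi$ of $e$-cores of $\lambda^{(1)}$ and $\lambda^{(2)}$. We call $\xi$ the \emph{core} of $\lambda$. The pair of $e$-weights is the \emph{weight} of $\lambda$, and their sum is its \emph{total weight}. Listed in decreasing order, $S_i$ is obtained from the interval $[x_0-b_i,x_0+a_i)$ by adding a dominant weight of $GL_{N_i}$. We denote this bipartition by $\lambda[i]$. Then $\lambda$ is determined by $\xi$ and $\lambda[0],\dots,\lambda[e-1]$.

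Suppose that the abacus of $\mu$ is obtained from that of $\lambda$ by moving two beads $\beta>\beta'$ to distinct empty positions $\beta-h$ and $\beta'+h$, where $h>0$ and $h':=\beta-\beta'-h>0$. We call $\lambda$ and $\mu$ \emph{adjacent} if $e$ divides $h$ or $h'$. Adjacent bipartitions have the same numbers $N_i$.

\begin{Lemma}\label{link}
\begin{enumerate}
\item Let $\Gamma\subseteq\Lambda_{r,t}$ be closed under adjacency within $\Lambda_{r,t}$. If $\mu\in\Lambda_{r,t}$ and $(T(\mu):\Delta(\lambda))\ne0$, then $\lambda\in\Gamma$ if and only if $\mu\in\Gamma$. So $\Gamma$ labels a union of blocks of $\B_{r,t}$.
\item If $\lambda,\mu\in\Lambda_{r,t}$ are adjacent and $e$ divides exactly one of $h,h'$, then $C(\lambda)$ and $C(\mu)$ lie in the same block.
\end{enumerate}
\end{Lemma}
\begin{proof}
In the Jantzen sum formula for $\Delta(\lambda)$ \cite{JM}, only the Weyl characters of weights $\mu$ obtained by a move as above occur. The coefficient is $\pm(v(h)-v(h'))$, where $v(h)$ is a valuation of the quantum integer $[h]$ and is nonzero exactly when $e\mid h$. By induction, the composition factors of $\Delta(\lambda)$ lie all inside or all outside $\Gamma$. Hence the highest weight category with poset $\Lambda_{r,t}$ splits along $\Gamma$, which gives (a).

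In (b) the coefficient is nonzero. By Theorem~\ref{sw}(a), a central idempotent of $\B_{r,t}$ is central in the image of $\mathbf U$. It acts by one scalar on $\Delta(\lambda)$ and all its composition factors, and therefore by the same scalar on $\Delta(\mu)$. Now use Theorem~\ref{sw}(b).
\end{proof}

\begin{Defn}
A pair of cores $\xi$ is \emph{$g$-Rouquier} if the runners can be ordered as $i_0,\dots,i_{e-1}$ so that
\[a_{i_k}-a_{i_{k-1}}\ge g\quad\text{and}\quad b_{i_k}-b_{i_{k-1}}\ge g\qquad(1\le k<e).\]
We then put $m_k=N_{i_k}-N_{i_{k-1}}$ and $\bm=(m_1,\dots,m_{e-1})$. Let $\Lambda(\xi;w,w')$ be the set of bipartitions with core $\xi$ and weight $(w-j,w'-j)$ for some $0\le j\le\min\{w,w'\}$.
\end{Defn}

These notions depend on $n$ modulo $e$, but not on $N$ or $x_0$. If $\xi\in\Lambda_{r,t}$, then
\begin{equation}\label{rt}
r=|\xi^{(1)}|+ew+c,\qquad t=|\xi^{(2)}|+ew'+c,\qquad 0\le c<e,
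\end{equation}
for unique $w,w',c$. In that case $\Lambda(\xi;w,w')$ consists of all elements of $\Lambda_{r,t}$ with core $\xi$.

\begin{example}\label{stair}
Let $e=2$, let $n$ be odd, and let $\xi=((2a,2a-1,\dots,1),(2b,2b-1,\dots,1))$. Then $a_1-a_0=2a$ and $b_1-b_0=2b+1$. So $\xi$ is $g$-Rouquier for $a,b\ge g/2$, and $m_1=2a+2b+1$.
\end{example}

\begin{Prop}\label{block}
If $\xi$ is $g$-Rouquier with $g>\max\{w,w'\}$ and \eqref{rt} holds, then $\Lambda(\xi;w,w')$ is closed under adjacency in $\Lambda_{r,t}$ and labels a single block of $\B_{r,t}$.
\end{Prop}
\begin{proof}
Let $\mu\in\Lambda_{r,t}$ be adjacent to an element with core $\xi$. The numbers $N_i$ and $\sum a_i$ do not change, and only two beads move. So if the core changes, there are $i\ne j$ such that $a_i,b_j$ increase by one and $a_j,b_i$ decrease by one. The sizes of the two cores then increase by
\[e(a_i-a_j+1)+i-j\quad\text{and}\quad e(b_j-b_i+1)+i-j.\]
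One of these exceeds $eg$, contradicting $\mu\in\Lambda_{r,t}$. So the set is closed, and it labels a union of blocks.

Bipartitions with the same core and weight label one block of a tensor product of two Hecke algebras \cite{Ma}. By Theorem~\ref{sw}(c) they lie in one block of $\B_{r,t}$. To increase both weights by one, raise the top bead of one runner by a row and lower the bottom bead of another runner by a row. For this move $h=e$ and $e\nmid h'$, so Lemma~\ref{link}(b) applies.
\end{proof}

The second paragraph of the proof is valid for any core. We use this to show that the blocks just found are the typical ones.

\begin{Prop}\label{generic}
Consider a block of $\B_{r,t}$ in which both weights of every label are at most $w_0$. Let $g\ge w_0+3$. If some label $\lambda$ satisfies $|a_i-a_j|\ge g$ and $|b_i-b_j|\ge g$ for all $i\ne j$, then the block is labelled by $\Lambda(\xi;w,w')$, where $\xi$ is $g$-Rouquier and $w,w'\le w_0$.
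\end{Prop}
\begin{proof}
Suppose $a_i>a_j$ and $b_i<b_j$. Take $0<h<e$ with $h\equiv i-j\pmod e$. Lower the top bead of runner $i$ by $h$ positions and raise the bottom bead of runner $j$ by $h$ positions. Both new positions are empty, and $e\mid h'$. By Lemma~\ref{link}(b) the result lies in the block. Its first weight is at least $g-2>w_0$, a contradiction. Hence the core $\xi$ of $\lambda$ is $g$-Rouquier. The block contains all of $\Lambda(\xi;w,w')$, so $w,w'\le w_0$, and Proposition~\ref{block} applies.
\end{proof}

The differences $a_i-a_0$ and $b_i-b_0$ identify pairs of cores with a coset of a lattice of rank $2e-2$. The $g$-Rouquier cores fill cones of full dimension, while the exceptions in Proposition~\ref{generic} lie within bounded distance of finitely many hyperplanes. In this sense the exceptions have density zero.

In the next section we fix a number $g(e,w,w')$. A block as in Proposition~\ref{block} with $g=g(e,w,w')$ is called a \emph{Rouquier block of weight $(w,w')$}.

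\section{Semicuspidal functors}
Let $\mathcal U$ be the Kac--Moody $2$-category of $\widehat{\mathfrak{sl}}_e$ over $\mathbb Z$ \cite{KL}. We use the KLR polynomials $Q_{ij}$ of \cite{EK} and the cyclic normalization of cups and caps in \cite{BHLW}. By \cite[Theorem~A]{BSW}, it acts on finite dimensional $\mathbf U$-modules through biadjoint summands $F_i$ of $-\otimes V$ and $E_i$ of $-\otimes V^*$. These preserve tilting modules. Dots act nilpotently, and bubbles of positive degree act as zero on simple modules.

The classes $[\lambda]=[\Delta(\lambda)]$ form the standard basis of the level zero module $\bigwedge^N(\mathbb C^e[z^{\pm1}])$. Here $F_i$ moves one bead up by one position, from runner $i-1$ to runner $i$, in all possible ways. Declare this basis orthonormal. Then $E_i$ is adjoint to $F_i$, and $\dim\Hom(M,M')=\langle[M],[M']\rangle$ for tilting modules $M,M'$.

Fix $w,w'$. The constructions in this section and the next use finitely many words in two functors $\Phi,\Phi^*$, whose lengths are bounded in terms of $e,w,w'$ only. Let $L$ exceed all these lengths and $w+w'$. We set $g(e,w,w')=3L$ and assume that $\xi$ is $3L$-Rouquier.

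\begin{Lemma}\label{scopes}
Every Rouquier block is Morita equivalent to one with the same $w,w',\bm$ and with $i_k=k$ for all $k$. The decomposition matrices correspond under the permutation of the runners.
\end{Lemma}
\begin{proof}
Suppose $m=N_{i-1}-N_i>0$ for some $1\le i<e$. Then $S_i\subset S_{i-1}$ for all labels of the block. So $E_i$ kills the corresponding tilting modules, and $F_i^{(m)}$ interchanges $S_{i-1}$ and $S_i$. By \cite{CR}, $F_i^{(m)}$ and $E_i^{(m)}$ are inverse equivalences between the two categories of tilting modules. On the abacus one sees that a label $\lambda$ is $e$-regular exactly when $\lambda[i_0]=(\emptyset,\emptyset)$, and this is preserved. Apply Theorem~\ref{sw} and repeat.
\end{proof}

From now on $i_k=k$. Every $\lambda$ with core $\xi$ and total weight at most $2L$ satisfies
\begin{equation}\label{nest}
S_i+l\subseteq S_j\qquad(0\le i<j<e,\ |l|\le L).
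\end{equation}
We call a tilting module \emph{small} if all its Weyl factors have core $\xi$ and total weight at most $L$. By Proposition~\ref{block} with $w=w'=0$, the module $X:=T(\xi)$ equals $\Delta(\xi)$. It is therefore simple and small.

For a word $\bj=(j_1,\dots,j_l)$ put $F_\bj=F_{j_l}\cdots F_{j_1}$, and let $E_\bj$ be its adjoint. For $1\le k<e$ put
\[\bl_k=(0,\ e-1,e-2,\dots,k+1,\ 1,2,\dots,k),\qquad\Phi_k=F_{\bl_k},\qquad\Phi=\bigoplus_k\Phi_k.\]
Define $\Phi_k^{(d)}$ by replacing each $F_i$ in $\Phi_k$ by $F_i^{(d)}$. A star denotes the adjoint functor.

Let $\Z$ be the zigzag algebra of type $A_{e-1}$, graded by path length. For $e=2$ it is $\mathbb Z[c]/(c^2)$ with $\deg c=2$. For $e>2$ it is the path algebra of the doubled $A_{e-1}$ quiver modulo three relations: paths of length three vanish, paths of length two that are not cycles vanish, and cycles of length two at the same vertex agree. Its vertex idempotents are $\ze_1,\dots,\ze_{e-1}$, and its rank is $4e-6$. Put $W_d=\Z^{\otimes d}\rtimes\mathfrak S_d$. We use the same symbols after extending scalars.

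Let $\delta$ be the null root and $R_{d\delta}$ the KLR algebra. Let $\beta$ run over the positive roots of $\mathfrak{sl}_e$. A word of content $d\delta$ is \emph{semicuspidal} if the content of each initial segment is a sum of positive roots of the forms $l\delta$ and $l\delta-\beta$, and the content of each final segment is a sum of positive roots of the forms $l\delta$ and $l\delta+\beta$. Let $C_d$ be the quotient of $R_{d\delta}$ by the idempotents of the other words. Let $\gamma_d$ and $\gamma_k^{(d)}$ be the idempotents that define $\Phi^d$ and $\Phi_k^{(d)}$.

The partition $\nu=\xi^{(1)}$ is a Rouquier core of residue $0$ for all weights $d\le L$. In the Hecke algebra block with core $\nu$ and weight $d$, truncate by the block idempotent of $\nu$. The result is the tensor product of a matrix algebra with a quotient $C_{\nu,d}$ of $C_d$ \cite{EK}.

\begin{Theorem}\label{ek}\cite{KMu,Ev,EK} Let $d\le L$.
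\begin{enumerate}
\item There are graded homomorphisms $\Theta_d:W_d\to\gamma_dC_d\gamma_d$ over $\mathbb Z$, compatible with the parabolic maps $C_d\otimes C_{d'}\to C_{d+d'}$.
\item $\Theta_d$ induces an isomorphism $W_d\to\gamma_dC_{\nu,d}\gamma_d$.
\item If $p=0$ or $p>d$, then $\gamma_k^{(d)}$ generates the same projective $C_d$-module, up to isomorphism and degree shift, as the image of
\[\frac1{d!}\sum_{x\in\mathfrak S_d}(-1)^{(k-1)\ell(x)}x\,\ze_k^{\otimes d}.\]
\end{enumerate}
\end{Theorem}

Part (c) is stated in \cite{EK} as an isomorphism between $\gamma_k^{(d)}C_{\nu,d}\gamma_d$ and a coloured permutation module of $W_d$. Our form follows because $C_d$ and $W_d$ have the same number of graded simple modules, namely the number of $(e-1)$-multipartitions of $d$ \cite{Kl}. Thus a graded projective $C_d$-module is determined by its image over $W_d$. In words, $\Phi_k^{(d)}$ is the $d$-th exterior power of $\Phi_k$ for the crossing $(-1)^ks$, where $s\in\mathfrak S_2$ is the transposition.

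We use Koike's ring $\mathsf R$ of universal characters \cite{Ko}. It is the polynomial ring in the exterior powers of a natural module and of its dual, and it has a basis of Weyl characters $\chi_\sigma$ indexed by bipartitions. Let $V_i$ be the natural module of $GL_{N_i}(\mathbb C)$. For $\lambda$ with core $\xi$ we identify
\[[\lambda]=\prod_{i=0}^{e-1}\chi_{\lambda[i]}(V_i).\]
Let $\chi\mapsto\chi(V_k|V_{k-1})$ be evaluation on the superspace with even part $V_k$ and odd part $V_{k-1}$. This is the ring homomorphism with $\wedge^d(V_k|V_{k-1})=\sum_a\wedge^aV_k\cdot\mathrm{Sym}^{d-a}V_{k-1}$, and likewise for the duals.

\begin{Lemma}\label{char}
Let $M$ be small and $d\le L$.
\begin{enumerate}
\item If $\bj$ has content $d\delta$ and is not semicuspidal, then $F_\bj M=E_\bj M=0$.
\item $[\Phi_k^{(d)}M]=\wedge^d(V_k|V_{k-1})[M]$ and $[\Phi_k^{(d)*}M]=\wedge^d(V_k^*|V_{k-1}^*)[M]$.
\end{enumerate}
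\end{Lemma}
\begin{proof}
Let $\lambda$ satisfy \eqref{nest}. In the Lie algebra generated by the $F_i$, a root vector of content $l\delta+\beta$ moves a bead from a runner $i$ to a runner $j>i$ and up $l$ rows. For $l\le d$ it kills $[\lambda]$. Put these root vectors on the right of a PBW basis. Then $F_\bj[\lambda]\ne0$ forces the condition on initial segments of $\bj$. The condition on final segments follows by subtracting from $d\delta$.

Next we compute $\Phi_k^{(d)}[\lambda]$. The factor $F_0^{(d)}$ takes beads from a set $A$ of $d$ rows of runner $e-1$ to the rows $A+1$ of runner $0$. By \eqref{nest}, the moves before the last factor are forced. They replace $S_k$ by $S_k\setminus A$ and $S_{k-1}$ by $S_{k-1}\cup(A+1)$, and they are possible exactly when $A\subseteq S_k$ and $(A+1)\cap S_{k-1}=\emptyset$.

The last factor must move $d$ beads from runner $k-1$ to runner $k$. A maximal interval $[x,x']$ of $A$ supplies movable beads in the rows $x+1,\dots,x'$, in row $x$ if $x\in S_{k-1}$, and in row $x'+1$ if $x'+1\notin S_k$. There are no others. By \eqref{nest} the last two conditions exclude each other. So exactly one of them must hold for each interval, and all movable beads move. In the first case, the net effect is that a bead of runner $k-1$ goes from row $x$ through empty rows to row $x'+1$. In the second case, the beads in rows $[x,x']$ of runner $k$ each go up one row. Thus we add a horizontal strip to $\lambda[k-1]$ and a vertical strip to $\lambda[k]$, with total size $d$, once in each possible way. This proves the assertions on $F_\bj$ and $\Phi_k^{(d)}$.

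In the Lie algebra generated by the $E_i$, the root vectors of content $l\delta-\beta$ with $l\le d$ kill $[\lambda]$, again by \eqref{nest}. Put them on the right. A surviving PBW monomial of content $d\delta$ then involves only imaginary root vectors, and these slide beads along their runners. So $[E_\bj M]$ involves only bipartitions with core $\xi$ and total weight at most $2L$. The remaining assertions follow by adjointness.
\end{proof}

By Lemma~\ref{char}(a) and Theorem~\ref{ek}(a), $W_d$ acts on $\Phi^dM$, naturally in the small module $M$.

\begin{Lemma}\label{end}
The map $W_d\to\End(\Phi^dX)$ is an isomorphism. If $u$ is any word with $d$ letters $\Phi$ and $d$ letters $\Phi^*$, then $\dim\Hom(X,uX)=\dim W_d$.
\end{Lemma}
\begin{proof}
Put $P=\sum_k(V_k+V_{k-1})$. By Lemma~\ref{char}(b), both $\End(\Phi^dX)$ and $\Hom(X,uX)$ have dimension
\[\langle P^d,P^d\rangle=d!\,\langle P,P\rangle^d=d!\,(4e-6)^d=\dim W_d.\]
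It remains to prove injectivity. Let $r_0=|\xi^{(1)}|$ and $t_0=|\xi^{(2)}|$. Then $X$ is the image of a primitive idempotent on $V^{r_0,t_0}$, and $\End(\Phi^dX)$ is an idempotent truncation of $\B_{r_0+de,t_0}$. Pass to the quotient by the ideal generated by $E$, which is a tensor product of two Hecke algebras. Our primitive idempotent becomes a primitive idempotent of the simple block labelled by $\xi$. The Jucys--Murphy operators on the factors $V$ become the usual Jucys--Murphy elements, since the contribution of the factors $V^*$ lies in the ideal. So we obtain a homomorphism $\End(\Phi^dX)\to\gamma_dC_{\nu,d}\gamma_d$ compatible with the KLR generators. Its composite with our map is bijective by Theorem~\ref{ek}(b).
\end{proof}

Let $\eta:1\to\Phi^*\Phi$ and $\varepsilon:\Phi\Phi^*\to1$ be the unit and counit of one adjunction in $\mathcal U$, and let $\eta':1\to\Phi\Phi^*$ be the unit of the other. For an endomorphism $f$ of $\Phi^{d+1}$, closing the strand that is applied first gives
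\[\tr(f)=(\Phi^d\varepsilon)\circ(f\Phi^*)\circ(\Phi^d\eta')\in\End(\Phi^d).\]

\begin{Lemma}\label{curl}
Let $M=uX$ for a word $u$. There are signs $\theta_k$, depending only on $k$ and the $\widehat{\mathfrak{sl}}_e$-weight of $M$, such that $\tr(s)$ acts on $\Phi M$ as $\sum_k\theta_k\ze_k$ and $\tr(\ze_k)$ acts on $M$ as $(-1)^k\theta_km_k$.
\end{Lemma}
\begin{proof} See Section~\ref{appendix}.\end{proof}

\section{Zigzag walled Brauer algebras}
Let $\mathsf t:\Z\to\kappa$ be the trace function that vanishes in positive degrees and has $\mathsf t(\ze_k)=(-1)^km_k$.

\begin{Defn}
The category $\mathcal{OB}(\Z,\bm)$ has the words in $\up,\dn$ as objects. Morphisms are spanned by oriented Brauer diagrams in which each strand is labelled, multilinearly, by an element of $\Z$. To compose, stack the diagrams, multiply the labels along each strand, and replace a loop labelled $b$ by $\mathsf t(b)$. The \emph{zigzag walled Brauer algebra} is
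\[\mathscr Z_{w,w'}(\bm)=\End\Big(\bigoplus_{j=0}^{\min\{w,w'\}}\dn^{w'-j}\up^{w-j}\Big).\]
\end{Defn}

These morphism spaces are nonnegatively graded. We need the following presentation; see \cite[Theorem~1.1]{BCNR} for the unlabelled case and \cite{MS} for the labels. The generators are $b:\up\to\up$ for $b\in\Z$, a crossing $s:\up\up\to\up\up$, and maps $\eta:1\to\dn\up$ and $\varepsilon:\up\dn\to1$. The relations are:
\begin{itemize}
\item[(R1)] the labels and crossings satisfy the relations of the algebras $W_d$;
\item[(R2)] $\eta$ and $\varepsilon$ define an adjunction;
\item[(R3)] $\omega:=(\dn\up\varepsilon)\circ(\dn s\dn)\circ(\eta\up\dn):\up\dn\to\dn\up$ is invertible;
\item[(R4)] the loop $\varepsilon\circ(b\dn)\circ\omega^{-1}\circ\eta$ equals $\mathsf t(b)$.
\end{itemize}
Relations (R1)--(R3) already imply that loops pass through strands. They also allow every morphism to be rewritten in terms of labelled diagrams multiplied by loops.

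For $\up=\Phi$ and $\dn=\Phi^*$, we know (R1) and (R2) on small modules. Multiply the $k$-th component of $\eta'$ by the sign $\theta_k$ of Lemma~\ref{curl}, in each weight. After this normalization,
\begin{equation}\label{markov}
\tr(s)=1,\qquad\tr(\ze_k)=(-1)^km_k,\qquad\omega\circ\eta'=(\Phi^*\tr(s))\circ\eta=\eta.
\end{equation}

\begin{Prop}\label{invert}
For a word $v$, the map $\omega:\Phi\Phi^*vX\to\Phi^*\Phi vX$ is an isomorphism.
\end{Prop}
\begin{proof}
Let $x\in\mathfrak S_{2d}$ interchange the first $d$ strands with the last $d$. Its mate
\[\omega_d:\Phi^d\Phi^{*d}\to\Phi^{*d}\Phi^d\]
is a composite of $d^2$ copies of $\omega$. Consider
\begin{equation}\label{total}
\Hom(X,\Phi^d\Phi^{*d}X)\xrightarrow{\ \omega_d\ }\Hom(X,\Phi^{*d}\Phi^dX)\cong\End(\Phi^dX)=W_d,
\end{equation}
where the equality is Lemma~\ref{end}. Since $x(1\otimes a)=(a\otimes1)x$ for $a\in W_d$, the image is a left ideal of $W_d$.

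The map \eqref{total} sends $d$ nested copies of $\eta'$ to $\tr^d(x)$. A permutation that moves the first strand has the form $as_1b$, where $a$ and $b$ fix that strand. By \eqref{markov} its trace is $ab$, the permutation obtained by deleting $1$ from its cycle. No cycle of $x$ lies within the first $d$ strands, so $\tr^d(x)$ is a permutation. Hence the left ideal contains a unit, and \eqref{total} is surjective.

All the spaces through which \eqref{total} factors have dimension $\dim W_d$, by Lemma~\ref{end}. So each of its $d^2$ factors is bijective. By the interchange law we may carry out the swaps in any order. Therefore
\[\Hom(X,u\Phi\Phi^*vX)\longrightarrow\Hom(X,u\Phi^*\Phi vX)\]
is bijective whenever the word $u\Phi\Phi^*v$ has equally many letters of each kind. Take $u$ to be the adjoint of $\Phi^*\Phi v$. Then $\Hom(\Phi^*\Phi vX,\omega)$ is bijective, so $\omega$ is a split surjection. Its source and target have the same character by Lemma~\ref{char}(b).
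\end{proof}

\begin{Prop}\label{faithful}
In any characteristic, sending $\up,\dn$ to $\Phi,\Phi^*$ and evaluating at $X$ defines a fully faithful functor on the words of length at most $w+w'$ in $\mathcal{OB}(\Z,\bm)$.
\end{Prop}
\begin{proof}
Write each basis diagram between such words in terms of the generators. Over $\mathbb Z$, with loops left unevaluated, the finitely many composition rules follow from (R1)--(R3) in finitely many steps. The words used depend only on $e,w,w'$, and we include them in the choice of $L$. Relation (R3) holds for them by Proposition~\ref{invert}.

We may move every loop next to $X$. By \eqref{markov}, the loop labelled $b$ is then $\tr(b)$. For $b=\ze_k$ this is $\mathsf t(b)$. If $b$ has positive degree, then $\tr(b)$ lies in the ideal generated by bubbles of positive degree, and it vanishes on the simple module $X$. So the functor is well defined.

If two words have different excess of $\up$ over $\dn$, both morphism spaces vanish. Otherwise the adjunctions and $\omega$ identify the map on morphism spaces with $W_d=\End(\up^d)\to\End(\Phi^dX)$ for some $d$. This is bijective by Lemma~\ref{end}.
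\end{proof}

For the rest of the paper, except in Section~\ref{appendix}, assume
\begin{equation}\label{p}
p=0\quad\text{or}\quad p>\max\{w,w'\}.
\end{equation}
Let $\sigma$ be a bipartition with $|\sigma^{(1)}|\le w$ and $|\sigma^{(2)}|\le w'$. Let $T_k(\sigma)$ and $\Delta_k(\sigma)$ be the tilting and Weyl modules of the algebraic group $GL_{m_k}$ over $\kappa$. Put
\[\psi_{k,\sigma}=\sum_\tau\big(T_k(\sigma):\Delta_k(\tau)\big)\chi_\tau\in\mathsf R.\]
By \eqref{p}, this is $\chi_\sigma$ plus terms of smaller size. If $p=0$, it is $\chi_\sigma$.

\begin{Prop}\label{tilt}
Let $\mu\in\Lambda(\xi;w,w')$ be $e$-regular, of weight $(a,b)$. Then $T(\mu)$ is a summand of $\Phi^{*b}\Phi^aX$, and
\begin{equation}\label{tchar}
[T(\mu)]=\prod_{k=1}^{e-1}\psi_{k,\mu[k]}(V_k|V_{k-1}).
\end{equation}
\end{Prop}
\begin{proof}
Consider the diagrams in which every label is $\ze_k$, with the crossing $(-1)^ks$. They form the ordinary oriented Brauer category with loop value $m_k$. Since $m_k\ge w+w'$, in our range this is the category of mixed tensor powers for $GL_{m_k}$. By \eqref{p}, $T_k(\sigma)$ corresponds to an object $Y_k(\sigma)$ of its Karoubi envelope. In the split Grothendieck group, $Y_k(\sigma)$ is the polynomial $\psi_{k,\sigma}$ in the exterior powers of the generating object and of its dual.

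Put $Y(\mu)=\bigotimes_kY_k(\mu[k])$. Its endomorphism algebra is nonnegatively graded, and the degree zero part is the local algebra $\bigotimes_k\End(T_k(\mu[k]))$. So $Y(\mu)$ is indecomposable. Passing to degree zero also shows that the $Y(\mu)$ are pairwise non-isomorphic. By Proposition~\ref{faithful}, $Y(\mu)$ maps to an indecomposable summand $T(\bar\mu)$ of $\Phi^{*b}\Phi^aX$, and $\mu\mapsto\bar\mu$ is injective. By Theorem~\ref{ek}(c) and Lemma~\ref{char}, $[T(\bar\mu)]$ is the right side of \eqref{tchar}.

The highest weight $\bar\mu$ has maximal size among the constituents, so its weight is $(a,b)$. It is $e$-regular by Theorem~\ref{sw}(c). Hence $\mu\mapsto\bar\mu$ permutes the $e$-regular labels of weight $(a,b)$. Every constituent $\lambda\ne\mu$ of this weight in \eqref{tchar} arises by assigning some boxes of some $\mu[k]$ to $V_{k-1}$. Thus $\sum_ii\,|\lambda[i]|<\sum_ii\,|\mu[i]|$. A permutation of a finite set cannot decrease a statistic at one point without increasing it at another. So $\bar\mu=\mu$.
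\end{proof}

\begin{Theorem}\label{morita}
Suppose $p=0$ or $p>\max\{w,w'\}$. A Rouquier block of $\B_{r,t}$ with weight $(w,w')$ and parameters $\bm$ is Morita equivalent to $\mathscr Z_{w,w'}(\bm)$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{sw}, the block is Morita equivalent to $\End(\bigoplus_\mu T(\mu))$, where $\mu$ runs over the $e$-regular elements of $\Lambda(\xi;w,w')$. Put $M=\bigoplus_j\Phi^{*(w'-j)}\Phi^{w-j}X$. Each of these $T(\mu)$ is a summand of $M$ by Proposition~\ref{tilt}. There are no other indecomposable summands, by Lemma~\ref{char}(b) and Theorem~\ref{sw}(c). Finally, $\End(M)\cong\mathscr Z_{w,w'}(\bm)$ by Proposition~\ref{faithful}.
\end{proof}

Without \eqref{p}, the same argument shows that $\mathscr Z_{w,w'}(\bm)$ is Morita equivalent to an idempotent truncation of the block. For $w'=0$ we have $\mathscr Z_{w,0}(\bm)=W_w$, as in the theorem of Chuang and Kessar.

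\section{Decomposition numbers and Morita classes}
We keep the numbering of the runners from Lemma~\ref{scopes}. For $\lambda,\nu\in\Lambda(\xi;w,w')$ with $\nu[0]=(\emptyset,\emptyset)$, define $d_{\lambda\nu}$ by
\[\prod_{k=1}^{e-1}\chi_{\nu[k]}(V_k|V_{k-1})=\sum_\lambda d_{\lambda\nu}\prod_{i=0}^{e-1}\chi_{\lambda[i]}(V_i).\]
These integers depend only on the bipartitions $\lambda[i]$ and $\nu[k]$. They are sums of products of Littlewood--Richardson coefficients. Indeed, by \cite{Ko},
\[\chi_\sigma(V_k|V_{k-1})=\sum_{\alpha,\beta,\zeta}c^{\sigma^{(1)}}_{\alpha^{(1)},\beta^{(1)},\zeta}\,c^{\sigma^{(2)}}_{\alpha^{(2)},\beta^{(2)},\zeta}\,\chi_\alpha(V_k)\chi_{\beta'}(V_{k-1}),\]
where $\alpha,\beta$ are bipartitions and $\zeta$ is a partition. It then remains to multiply two Weyl characters on each runner.

\begin{Theorem}\label{dec}
Let $\lambda,\mu$ be labels of a Rouquier block of weight $(w,w')$, with $\mu$ $e$-regular.
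\begin{enumerate}
\item If $p=0$, then $[C(\lambda):D(\mu)]=d_{\lambda\mu}$.
\item If $p>\max\{w,w'\}$, then
\[[C(\lambda):D(\mu)]=\sum_\nu d_{\lambda\nu}\prod_{k=1}^{e-1}\big(T_k(\mu[k]):\Delta_k(\nu[k])\big),\]
where $\nu$ runs over the $e$-regular labels of the block.
\end{enumerate}
\end{Theorem}
\begin{proof} Expand \eqref{tchar} and use Theorem~\ref{sw}(c).\end{proof}

By Theorem~\ref{sw}(c) for $GL_{m_k}$, the factors in (b) are decomposition numbers of classical walled Brauer algebras with loop value $m_k$ and at most $w+w'$ strands. Under \eqref{p} they are given by the cap diagrams of \cite{Ta}. So (b) is also a combinatorial formula.

James's conjecture predicts that a block of weight less than $p$ has the same decomposition matrix as at a complex root of unity of the same quantum characteristic.

\begin{Cor}\label{james}
Let $p>0$, and exclude the case where $e=p=2$ and $n$ is odd. There are infinitely many blocks of weight $(1,1)$ of the algebras $\B_{r,t}$ with a decomposition number that equals $2$ over $\kappa$ and $1$ over $\mathbb C$.
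\end{Cor}
\begin{proof}
The numbers $a_i,b_i$ are constrained only by $\sum a_i\equiv0$ and $\sum N_i\equiv n\pmod e$. The second congruence reads $\sum_k(e-k)m_k\equiv n$. So there are infinitely many Rouquier blocks of weight $(1,1)$ with $p\mid m_1$. Let $\mu[1]=\sigma:=((1),(1))$, with the other $\mu[i]$ empty. Then $\psi_{1,\sigma}=\chi_\sigma+1$ in characteristic $p$, and
\[\chi_\sigma(V_1|V_0)=\chi_\sigma(V_1)+\chi_\sigma(V_0)+V_1V_0^*+V_0V_1^*+1.\]
By Theorem~\ref{dec}, $[C(\xi):D(\mu)]$ is $2$ over $\kappa$ and $1$ over $\mathbb C$.
\end{proof}

\begin{example}
In Example~\ref{stair}, take $a,b$ large. The block of weight $(1,1)$ has five cell modules and two simple modules $D(\xi)$ and $D(\mu)$. Here $\mu$ is obtained by adding two boxes to the first row of each staircase. We have $[C(\xi):D(\mu)]=2$ if $p$ divides $2a+2b+1$, and $[C(\xi):D(\mu)]=1$ otherwise.
\end{example}

In characteristic zero the decomposition matrix does not depend on $\bm$, but the algebra does.

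\begin{Theorem}\label{infinite}
Let $\kappa=\mathbb C$ and fix $q$ and $\rho$. The Rouquier blocks of weight $(2,1)$ all have the same decomposition matrix, and they fall into infinitely many Morita classes.
\end{Theorem}
\begin{proof}
The first claim is Theorem~\ref{dec}(a). Suppose that one Morita class contains blocks with infinitely many values of $m_1$. The simple modules of all these blocks are indexed by the same finite set of tuples $(\mu[k])$. So two blocks with different $m_1$ admit a Morita equivalence that preserves these labels. We show that this is impossible.

Put $m=m_1$ and use only strands of colour $1$. Their labels lie in $\ze_1\Z\ze_1=\mathbb C[c]/(c^2)$. Change the sign of $s$, so that the loop value is $m$, and give $c$ degree one. Let $c_i$ be $c$ on the $i$-th strand of $\up\up\dn$. Let $\pi:\up\up\dn\to\up$ cap off the last two strands. Let $\iota_\pm:\up\to\up\up\dn$ be the corresponding cup followed by $1\pm s$. Then
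\begin{equation}\label{small}
\pi\iota_\pm=m\pm1,\qquad\pi c_3\iota_\pm=\pm c,\qquad(c_1+c_2)\iota_\pm=\iota_\pm c+c_3\iota_\pm.
\end{equation}
We have $\up\up\dn\cong Y_0^{\oplus2}\oplus Y_+\oplus Y_-$, where $Y_0=\up$ and $Y_\pm$ is the image of
\[P_\pm=\Big(1-\frac{\iota_\pm\pi}{m\pm1}\Big)\frac{1\pm s}2.\]
A Morita equivalence that preserves labels gives an isomorphism between the two algebras $A=\End(Y_0\oplus Y_+\oplus Y_-)$ that matches the three idempotents. The algebra $A$ is generated in degrees zero and one, and its degree zero part is semisimple. So its grading splits the radical filtration, and we may take the isomorphism to be graded.

In degree one, $\End(Y_0)$ is spanned by $c$. The spaces $\Hom(Y_0,Y_\pm)$ and $\Hom(Y_\pm,Y_\mp)$ are spanned respectively by
\[u_\pm=P_\pm c_3\iota_\pm=c_3\iota_\pm\mp\frac{\iota_\pm c}{m\pm1}\qquad\text{and}\qquad v_\pm=P_\mp(c_1-c_2)P_\pm.\]
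The isomorphism rescales each of these. The degree one part of $\End(Y_\pm)$ has the basis $x_\pm=P_\pm(c_1+c_2)P_\pm$ and $P_\pm c_3P_\pm$.

Modulo morphisms that factor through $Y_0$, we compute in $(\mathbb C[c]/(c^2)\wr\mathfrak S_2)\otimes\mathbb C[c_3]/(c_3^2)$. There
\[v_\pm x_\pm=0,\qquad v_\pm c_3\ne0,\qquad x_\pm^2=-v_\mp v_\pm\ne0.\]
The first two relations show that the isomorphism rescales $x_+$ and $x_-$. The third shows that the two scalars have the same square. Finally, \eqref{small} gives
\[x_\pm u_\pm=\frac m{m\pm1}\,u_\pm c,\qquad u_\pm c=c_3\iota_\pm c\ne0.\]
So the ratio $(m-1)/(m+1)$ of these two coefficients is preserved up to sign. This determines the integer $m>1$.
\end{proof}

\section{Appendix}\label{appendix}
\subsection{Reduction of Lemma~\ref{curl} to two traces}
Lift $\Theta_2(s)$ to an element of degree zero in $\gamma_2R_{2\delta}\gamma_2$ over $\mathbb Z$. At level zero the operation $\tr$ preserves degrees. The $2$-endomorphisms of $\Phi$ are spanned by KLR diagrams multiplied by monomials in bubbles of positive degree \cite{KL}. The letters of a word of content $\delta$ are distinct, so $\gamma_1R_\delta\gamma_1$ is nonnegatively graded, with degree zero part spanned by the $\ze_k$. Hence, in $\mathcal U$ at the weight of $M$,
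\[\tr(s)=\sum_k\theta_k\ze_k,\qquad\tr(\ze_k)=d_k\]
for integers $\theta_k,d_k$. They are independent of the field, so we may determine them over $\mathbb C$.

Let $\varpi$ be the weight of $\Phi M$, and let $d_k'$ be the integer $\tr(\ze_k)$ at $\varpi$. Let $\tau$ be the operation of closing all strands, with $\varpi$ outside. It is a trace on each $R_{d\delta}$ because $\mathcal U$ is cyclic. We prove below that
\begin{equation}\label{goal}
|d_k|=|d_k'|=m_k,\qquad\tau(\ze_k^{\otimes2})=\epsilon\,m_k^2,\qquad\tau(\gamma_k^{(2)})=\epsilon\binom{m_k}2,
\end{equation}
with the same sign $\epsilon$ in both places.

Assume this. Evaluated on $\Phi M\ne0$, the trace $\tau$ factors through $C_2$ by Lemma~\ref{char}(a). We have $\tau(\ze_k^{\otimes2})=d_kd_k'$ and $\tau(s\ze_k^{\otimes2})=\theta_kd_k'$. So Theorem~\ref{ek}(c) gives
\[d_kd_k'=\epsilon m_k^2,\qquad d_kd_k'-(-1)^k\theta_kd_k'=\epsilon m_k(m_k-1).\]
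Thus $(-1)^k\theta_kd_k'=\epsilon m_k$. It follows that $\theta_k=\pm1$ and $d_k=(-1)^k\theta_km_k$, as required.

\subsection{Proof of \eqref{goal}}
Put $m_0=-(m_1+\dots+m_{e-1})$, so that $\langle\varpi,h_i\rangle=-m_i$ for all $i$. We recall the bubble relations \cite{KL,BHLW,BSW}. The bubble on $F_iE_i$ with $a$ dots is the coefficient of $u^{-a-1}$ in a series $\pm u^{-m_i}(1+\cdots)$, whose omitted coefficients have positive degree. Moving this series out through a surrounding $j$-strand with dot $y$ multiplies it by $(u-y)^2$ if $j=i$, and by $Q_{ij}(u,y)^{-1}$ otherwise. Here $Q_{ij}(u,y)=Q_{ji}(y,u)=\pm(u-y)^{-\langle\alpha_j,h_i\rangle}$.

Let $\bj$ have content $d\delta$. Attach a variable to each letter, and let $\by_i$ be the set of the $d$ variables of colour $i$. Write
\[\det\by=\prod_{y\in\by}y,\qquad D(\by)=\prod_{\substack{y,y'\in\by\\ y\ne y'}}(y-y'),\qquad R(\by,\by')=\prod_{y\in\by,\ y'\in\by'}(y-y').\]
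Evaluating the nested bubbles from the inside gives
\begin{equation}\label{res}
\tau(1_\bj)=\epsilon_d\Res\prod_{i\in\mathbb Z/e}\frac{D(\by_i)(\det\by_i)^{-m_i}}{R(\by_i,\by_{i+1})}.
\end{equation}
The sign $\epsilon_d$ does not depend on $\bj$. The function is expanded with the variables of earlier letters much larger than those of later letters, and $\Res$ takes the coefficient of the product of the inverses of all variables.

First let $\bj$ be obtained from $\bl_k$ by repeating each letter $d$ times. Then $\tau(1_\bj)=d!^e\,\tau(\gamma_k^{(d)})$. Reorder each factor $R$ so that its first argument is the earlier one. This costs a power of $(-1)^d$. For a set $\by$ of $d$ variables we use the Weyl integration formula and the Cauchy identity,
\[\frac1{d!}\Res_{\by}D(\by)f=\big\langle(\det\by)^df,1\big\rangle,\qquad\frac1{R(\by,\by')}=(\det\by)^{-|\by'|}\sum_\nu s_\nu(\by^{-1})s_\nu(\by').\]
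Here $s_\nu$ is a Schur polynomial and $\langle\,,\rangle$ is the inner product of characters of $GL_d$.

Taking the residue in $\by_0$ and dividing by $d!$ gives the rectangular Schur polynomial $s_{(l^d)}(\by_1,\by_{e-1})$ with $l=-m_0-d$. Recall that
\begin{equation}\label{rect}
s_{(l^d)}(\by,\by'')=\sum_{\nu\subseteq(l^d)}s_\nu(\by)s_{\nu^c}(\by''),
\end{equation}
where $\nu^c$ is the complement of $\nu$ in the rectangle. For $i\ne0,k$, let $\by'$ be the neighbour of $\by_i$ on the side of $k$. The residue in $\by_i$, divided by $d!$, sends $s_\nu(\by_i)$ to $s_{\nu-(m_i^d)}(\by')$ if $\nu\supseteq(m_i^d)$, and to zero otherwise. By \eqref{rect}, it replaces $\by_i$ by $\by'$ and $l$ by $l-m_i$. We arrive at $s_{(l^d)}(\by_k,\by_k)$ with $l=m_k-d$. The last residue pairs this with $(\det\by_k)^l$, and each term of \eqref{rect} contributes $1$. There are $\binom{m_k}d$ terms. Therefore
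\[\tau(\gamma_k^{(d)})=(\pm1)^d\epsilon_d\binom{m_k}d.\]
The case $d=1$ gives $|d_k'|=m_k$, and likewise $|d_k|=m_k$. The case $d=2$ gives the last formula in \eqref{goal}, with $\epsilon=\epsilon_2$.

Now let $\bj=\bl_k\bl_k$, with variables $y_i$ for the first copy and $y_i'$ for the second. The function in \eqref{res} is the product of two copies of the function for $d=1$ and
\[\prod_{i\in\mathbb Z/e}\frac{-(y_i-y_i')^2}{(y_i-y_{i+1}')(y_i'-y_{i+1})}.\]
This last factor expands as $1$ plus terms of negative total degree in the $y_i$. The function for $d=1$ is homogeneous of degree $-e$ in $e$ variables, so only the term $1$ contributes. Hence $\tau(\ze_k^{\otimes2})=\epsilon_2m_k^2$. This proves \eqref{goal} and Lemma~\ref{curl}.\qed

\begin{thebibliography}{BHLW}
\bibitem[BHLW]{BHLW} A.~Beliakova, K.~Habiro, A.~Lauda and B.~Webster, Cyclicity for categorified quantum groups, \emph{J. Algebra} \textbf{452} (2016).
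\bibitem[BCNR]{BCNR} J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds, A basis theorem for the affine oriented Brauer category and its cyclotomic quotients, \emph{Quantum Topol.} \textbf{8} (2017).
\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, Heisenberg and Kac--Moody categorification, \emph{Selecta Math.} \textbf{26} (2020).
\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, Gradings on walled Brauer algebras and Khovanov's arc algebra, \emph{Adv. Math.} \textbf{231} (2012).
\bibitem[CL]{CL} S.~Cautis and A.~Licata, Heisenberg categorification and Hilbert schemes, \emph{Duke Math. J.} \textbf{161} (2012).
\bibitem[CK]{CK} J.~Chuang and R.~Kessar, Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture, \emph{Bull. London Math. Soc.} \textbf{34} (2002).
\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} \textbf{167} (2008).
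\bibitem[CT]{CT} J.~Chuang and K.~M.~Tan, Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module, \emph{J. Algebra} \textbf{248} (2002).
\bibitem[CD]{CD} A.~Cox and M.~De Visscher, Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra, \emph{J. Algebra} \textbf{340} (2011).
\bibitem[CDDM]{CDDM} A.~Cox, M.~De Visscher, S.~Doty and P.~Martin, On the blocks of the walled Brauer algebra, \emph{J. Algebra} \textbf{320} (2008).
\bibitem[DDS1]{DDS1} R.~Dipper, S.~Doty and F.~Stoll, The quantized walled Brauer algebra and mixed tensor space, \emph{Algebr. Represent. Theory} \textbf{17} (2014).
\bibitem[DDS2]{DDS2} R.~Dipper, S.~Doty and F.~Stoll, Quantized mixed tensor space and Schur--Weyl duality, \emph{Algebra Number Theory} \textbf{7} (2013).
\bibitem[Ev]{Ev} A.~Evseev, RoCK blocks, wreath products and KLR algebras, \emph{Math. Ann.} \textbf{369} (2017).
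\bibitem[EK]{EK} A.~Evseev and A.~Kleshchev, Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality, \emph{Ann. of Math.} \textbf{188} (2018).
\bibitem[Ja]{Ja} G.~James, The decomposition matrices of $GL_n(q)$ for $n\le10$, \emph{Proc. London Math. Soc.} \textbf{60} (1990).
\bibitem[JLM]{JLM} G.~James, S.~Lyle and A.~Mathas, Rouquier blocks, \emph{Math. Z.} \textbf{252} (2006).
\bibitem[JM]{JM} G.~James and A.~Mathas, A $q$-analogue of the Jantzen--Schaper theorem, \emph{Proc. London Math. Soc.} \textbf{74} (1997).
\bibitem[Jo]{Jo} T.~Jost, Morita equivalence for blocks of Hecke algebras of symmetric groups, \emph{J. Algebra} \textbf{194} (1997).
\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, A categorification of quantum $\mathfrak{sl}(n)$, \emph{Quantum Topol.} \textbf{1} (2010).
\bibitem[Kl]{Kl} A.~Kleshchev, Cuspidal systems for affine Khovanov--Lauda--Rouquier algebras, \emph{Math. Z.} \textbf{276} (2014).
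\bibitem[KMu]{KMu} A.~Kleshchev and R.~Muth, Affine zigzag algebras and imaginary strata for KLR algebras, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019).
\bibitem[Ko]{Ko} K.~Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, \emph{Adv. Math.} \textbf{74} (1989).
\bibitem[KM]{KM} M.~Kosuda and J.~Murakami, Centralizer algebras of the mixed tensor representations of quantum group $U_q(\mathfrak{gl}(n,\mathbb C))$, \emph{Osaka J. Math.} \textbf{30} (1993).
\bibitem[LM]{LM} B.~Leclerc and H.~Miyachi, Some closed formulas for canonical bases of Fock spaces, \emph{Represent. Theory} \textbf{6} (2002).
\bibitem[Le]{Le} R.~Leduc, \emph{A two-parameter version of the centralizer algebra of the mixed tensor representation of the general linear group and quantum general linear group}, thesis, University of Wisconsin--Madison, 1994.
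\bibitem[Ma]{Ma} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Amer. Math. Soc., 1999.
\bibitem[MS]{MS} A.~McSween and A.~Savage, Affine oriented Frobenius Brauer categories, arXiv:2101.04582.
\bibitem[RS1]{RS1} H.~Rui and L.~Song, The representations of quantized walled Brauer algebras, arXiv:1403.7722.
\bibitem[RS2]{RS2} H.~Rui and L.~Song, Decomposition numbers of quantized walled Brauer algebras, \emph{Math. Z.} \textbf{280} (2015).
\bibitem[SaS]{SaS} A.~Sartori and C.~Stroppel, Walled Brauer algebras as idempotent truncations of level $2$ cyclotomic quotients, arXiv:1411.2771.
\bibitem[Sc]{Sc} J.~Scopes, Cartan matrices and Morita equivalence for blocks of the symmetric groups, \emph{J. Algebra} \textbf{142} (1991).
\bibitem[SS]{SS} M.~Si and L.~Song, Discriminants of quantized walled Brauer algebras, arXiv:2307.08066.
\bibitem[Ta]{Ta} R.~Tange, A combinatorial translation principle and diagram combinatorics for the general linear group, arXiv:2011.05564.
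\bibitem[We]{We} B.~Webster, RoCK blocks for affine categorical representations, preprint, 2023.
\bibitem[Wi]{Wi} G.~Williamson, Schubert calculus and torsion explosion, \emph{J. Amer. Math. Soc.} \textbf{30} (2017).
\end{thebibliography}
\end{document}
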